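\documentclass[10pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{question}[theorem]{Question}

\newcommand{\Sub}{\operatorname{Sub}}
\newcommand{\Geom}{\operatorname{Geom}}
\newcommand{\D}{\mathcal{D}}

\title{\sc Strongly Rational Permutation Classes\\ of Unbounded Tree-Width}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We construct uncountably many permutation classes that are infinitely based and have unbounded tree-width, although they and all of their subclasses have rational generating functions. This answers a question of Brignall and Vatter and rules out the characterization of strongly algebraic classes that they left open. We also prove that the permutations drawn on any given ellipse form a strongly algebraic class. Both results come from extending the theory of geometric grid classes to unions of line segments that fit no grid. For a large family of such figures, we show that well-quasi-order and strong algebraicity are each equivalent to one geometric condition.
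\end{abstract}

\section{Introduction}

A single rational generating function says little about a permutation class, since every proper class lies inside one that has such a generating function~\cite{ABV}. The hope has been that structure would return if every \emph{subclass} were required to have a well-behaved enumeration too. We show that it does not. Definitions and background follow the statement.

\begin{theorem}\label{thm-main}
There are uncountably many strongly rational permutation classes that are infinitely based and have unbounded tree-width.
\end{theorem}

The classes are explicit. Each consists of the permutations that can be drawn on six line segments, arranged as on the right of Figure~\ref{fig-main}, and each has $(1+o(1))4^n$ members of length~$n$.

A \emph{permutation class} is a set of permutations closed downward under pattern containment, and its \emph{basis} is the set of minimal permutations outside it. A class with no infinite antichain is \emph{well-quasi-ordered} (\emph{wqo}). A class is \emph{strongly rational} (resp., \emph{strongly algebraic}) if each of its subclasses, itself included, has a rational (resp., algebraic) generating function. The \emph{tree-width} of a permutation~\cite{AR} is that of the graph on its entries in which two entries are adjacent when they are consecutive in position or in value.

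Strongly algebraic classes are wqo~\cite{survey}, and Vatter conjectured the converse. Brignall and Vatter~\cite{BV} disproved this conjecture. They observed that the strongly algebraic classes might still be exactly the finitely based wqo classes, and asked whether strong algebraicity forces a finite basis~\cite[Question~9.1]{BV}, suspecting that it does not. Theorem~\ref{thm-main} confirms their suspicion, even for strong rationality.

The conclusion about tree-width goes further. The standard sources of strongly algebraic classes are classes with finitely many simple permutations~\cite{AA}, geometric grid classes~\cite{AABRV}, their substitution closures~\cite{ARV}, and wqo classes avoiding $321$~\cite{ABRV}. All have bounded tree-width, and all are counted by decomposing their members into words or trees. The nearest precedent for Theorem~\ref{thm-main} is due to Brignall and Jarvis~\cite{BJ}, whose study of growth rates uses Sturmian words to produce uncountably many gridded pin classes with one generating function. Those classes also have bounded tree-width. For graphs, Lozin, Razgon, and Zamaraev~\cite{LRZ} showed that wqo does not bound clique-width, while Duron, M\"ahlmann, and Toru\'nczyk~\cite{DMT} showed that wqo with two labels does.

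Our classes are defined by pictures. A \emph{drawing} on a set $F\subseteq\mathbb{R}^2$ is a finite subset of $F$ with no two points on a common horizontal or vertical line. Each drawing is order isomorphic to the plot of a permutation, and these permutations form a class $\Sub(F)$. Vatter and Waton~\cite{VW} enumerated this class when $F$ is a circle, and Albert, Linton, Ru\v{s}kuc, Vatter, and Waton~\cite{convex} enumerated the permutations that can be drawn on some convex curve. Ellipses lie between these two cases. After translating and rescaling the axes, every ellipse has the equation
\[
	x^2-2xy\cos\theta+y^2=\sin^2\theta
\]
for some $0<\theta<\pi$, which we call its \emph{angle}.

\begin{theorem}\label{thm-ellipse}
The permutations that can be drawn on a given ellipse form a strongly algebraic class. If the angle is an irrational multiple of $\pi$, then this class is infinitely based, has unbounded tree-width, and has
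\[
	4^{n-2}+\binom{2n-2}{n-2}+O(\gamma^n)
\]
members of length $n$, for some $\gamma<4$ depending on the ellipse.
\end{theorem}

Both theorems rest on a general result. In this paper a \emph{figure} is a nonempty finite union of closed line segments of positive length and slope $\pm1$. When the segments are diagonals of distinct cells of a grid, $\Sub(F)$ is a \emph{geometric grid class}, as introduced by Albert, Atkinson, Bouvel, Ru\v{s}kuc, and Vatter~\cite{AABRV}. A rook that may only stop on such a figure can reach just finitely many points. We study the opposite extreme: the \emph{minimal} figures, on which a rook can reach any given subsegment in a bounded number of moves. (Section~\ref{sec-figures} has the formal definition.)

We call a figure \emph{two-sheeted} if all but finitely many horizontal and vertical lines meet it at most twice. We call it \emph{plain} if it is a disjoint union of simple polygonal arcs and simple closed polygons, no two of its corners share a coordinate, and both of its projections to the axes are intervals.

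\begin{theorem}\label{thm-general}
Let $F$ be a minimal figure. Then $\Sub(F)$ has unbounded tree-width, and it is wqo if and only if $F$ is two-sheeted. If $F$ is also plain, then $\Sub(F)$ is wqo if and only if it is strongly algebraic, and in that case its generating function lies in $\mathbb{Q}(x,\sqrt{1-4x})$.
\end{theorem}

Thus Vatter's conjecture holds throughout a family in which no class has bounded tree-width. In place of a decomposition into words or trees, the enumeration uses the Euler characteristic of the space of drawings.

Section~\ref{sec-figures} collects basic facts about figures, and Section~\ref{sec-construction} presents our examples. We prove well-quasi-order in Section~\ref{sec-wqo}. Section~\ref{sec-rigidity} shows that a dense drawing can hardly be moved, and Section~\ref{sec-antichains} uses this to produce infinite antichains and infinite bases. We compute the Euler characteristic in Section~\ref{sec-signed} and finish the proofs of all three theorems in Section~\ref{sec-enum}. Section~\ref{sec-concluding} lists some open problems.

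\begin{figure}
\centering
\begin{tikzpicture}[scale=3.2]
\begin{scope}
\draw[gray] (0,0) rectangle (1,1);
\draw[very thick,domain=0:360,samples=120,variable=\t]
	plot ({0.5-0.5*cos(\t)},{0.5-0.5*cos(\t-54)});
\end{scope}
\begin{scope}[shift={(1.3,0)}]
\draw[gray] (0,0) rectangle (1,1);
\draw[gray,dashed] (0.3,0)--(0.3,1) (0,0.3)--(1,0.3);
\draw[very thick] (0,0.3)--(0.3,0)--(1,0.7)--(0.7,1)--cycle;
\end{scope}
\begin{scope}[shift={(2.6,0)}]
\draw[gray] (0,0) rectangle (1,1);
\draw[very thick] (0.3,0)--(0.7,0.4)--(0.4,0.7)--(0,0.3)
	(0,0.7)--(0.3,1) (0.7,0)--(1,0.3) (0.7,1)--(1,0.7);
\end{scope}
\end{tikzpicture}
\caption{An ellipse, the rectangle $R_\alpha$ that carries the same permutations, and the figure $F_\alpha$ obtained by cutting $R_\alpha$ along the dashed lines and rearranging the parts.}
\label{fig-main}
\end{figure}

\section{Figures and Rook Moves}\label{sec-figures}

A point of a figure $F$ is a \emph{vertex} unless $F$ coincides, near that point, with a straight line through it. There are finitely many vertices, and removing them leaves finitely many open segments, the \emph{edges}. A \emph{piece} of $F$ is an open segment whose closure lies in an edge. The vertices of a plain figure are its corners and the endpoints of its arcs.

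From now on a \emph{line} is horizontal or vertical. A \emph{move} passes from a point of $F$ to another point of $F$ on the same line, and the \emph{orbit} of a point is the set of points it can reach by moves. Only boundedly many moves are available at each point, so orbits are countable. We say that $F$ is \emph{minimal} if for every piece $J$ there is an integer $r$ such that every point of $F$ is within $r$ moves of $J$. Every orbit of a minimal figure is dense, and in particular infinite.

Moves generate what is known in dynamics as a system of isometries, and our terminology and some of our arguments about orbits are adapted from that theory; see Gaboriau, Levitt, and Paulin~\cite{GLP}. We often \emph{slide} a sequence of moves that visits no vertex: if its first point is displaced slightly along its edge, then the others can be displaced by the same distance along theirs so as to remain a sequence of moves.

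A subset of $F$ is \emph{$\delta$-dense} if it comes within distance $\delta$ of every point of $F$. Small perturbations of a drawing do not change its permutation, which gives the following.

\begin{observation}\label{obs-dense}
Let $\sigma\in\Sub(F)$. Then $\sigma$ has a drawing that avoids any given finite set. Moreover, there is a $\delta>0$ such that every $\delta$-dense subset of $F$ includes a drawing of $\sigma$.
\end{observation}

We need the following facts from~\cite{AABRV}. Consider a finite grid in which each cell is empty or holds one of its diagonals. After subdividing the grid if necessary, its rows and columns can be directed so that each diagonal begins at the corner where its row and its column begin. No subdivision is needed if the \emph{cell graph}, which joins successive nonempty cells of each row and each column, is a forest. A word $w$ over the alphabet of nonempty cells then encodes a drawing, whose $k$th point lies a fraction $k/(|w|+1)$ of the way along the diagonal of the cell $w(k)$. Every drawing that avoids the grid lines has the same permutation, with the same entries in the same cells, as the drawing of some word. Two words agree in this sense if and only if they are related by exchanging adjacent letters that share neither a row nor a column.

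\begin{theorem}[Albert, Atkinson, Bouvel, Ru\v{s}kuc, and Vatter~\cite{AABRV}]\label{thm-geom}
A class contained in a finite union of geometric grid classes is wqo, is finitely based, and has a rational generating function.
\end{theorem}

Each geometric grid class also has bounded tree-width. Indeed, a prefix of $w$ encodes an initial portion of every row and column, so only boundedly many pairs of consecutive entries have exactly one member in that prefix. Minimal figures behave differently. The argument is the one that Jel\'inek, Opler, and Pek\'arek~\cite{JOP} use for long paths of cells.

\begin{proposition}\label{prop-tw}
If $F$ is minimal, then for every $m\ge2$ the class $\Sub(F)$ contains a permutation of length $2m^2$ and tree-width at least $m$. In particular, $\Sub(F)$ lies in no geometric grid class.
\end{proposition}

\begin{proof}
Some orbit contains no vertex. As it is infinite, it contains a shortest sequence of moves $p_1,\dots,p_{2m}$ between two of its points, and nonconsecutive terms of this sequence share no line. Choose vectors $v_i\in\{\pm1\}^2$, parallel to the edge at $p_i$, so that $v_i$ and $v_{i+1}$ agree in the coordinate shared by $p_i$ and $p_{i+1}$. For small $\epsilon>0$, the points
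\[
	p_{i,j}=p_i+\epsilon\Big(j+\frac{i}{2m+1}\Big)v_i\qquad(1\le i\le 2m,\ 1\le j\le m)
\]
form a drawing. In the coordinate shared by $p_i$ and $p_{i+1}$, the points $p_{i,1},p_{i+1,1},p_{i,2},p_{i+1,2},\dots$ are consecutive. Contracting each pair $p_{2i-1,j},p_{2i,j}$ therefore exhibits the $m\times m$ grid graph as a minor.
\end{proof}

\section{The Construction}\label{sec-construction}

Let $\|t\|$ be the distance from $t$ to the nearest even integer. For $0<\alpha<1$, define
\[
	R_\alpha=\{(\|t\|,\|t-\alpha\|):t\in\mathbb{R}/2\mathbb{Z}\}.
\]
This is the boundary of a rectangle, with corners at the parameters $0$, $\alpha$, $1$, and $1+\alpha$. Applying the increasing map $u\mapsto-\cos\pi u$ to both coordinates turns $R_\alpha$ into the ellipse of angle $\pi\alpha$, so the two curves carry the same permutations. When $\alpha$ is rational, $\Sub(R_\alpha)$ is a geometric grid class.

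For $0<\alpha<1/2$, let $F_\alpha$ be the union of the polygonal arc through
\[
	(\alpha,0),\quad(1-\alpha,1-2\alpha),\quad(1-2\alpha,1-\alpha),\quad(0,\alpha)
\]
with the three segments joining
\[
	(0,1-\alpha)\text{ to }(\alpha,1),\qquad(1-\alpha,0)\text{ to }(1,\alpha),\qquad(1-\alpha,1)\text{ to }(1,1-\alpha).
\]
For a plain figure $F$, we write $F^\circ$ for $F$ with the endpoints of its arcs removed. The lines $x=\alpha$ and $y=\alpha$ meet $R_\alpha$ at the four parameters $\alpha$, $-\alpha$, $0$, and $2\alpha$. Translation by $(-\alpha,-\alpha)$ modulo $1$ maps the rest of $R_\alpha$ bijectively to $F_\alpha^\circ$, and two points share a line if and only if their images do.

The link between rook moves on a convex curve and rotations of a circle, which we use next, goes back to John~\cite{John}.

\begin{proposition}\label{prop-examples}
For irrational $\alpha$, the figures $R_\alpha$ and $F_\alpha$ are plain, two-sheeted, and minimal.
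\end{proposition}

\begin{proof}
The first two properties hold by inspection. On $R_\alpha$, vertical moves act by $t\mapsto-t$ and horizontal moves by $t\mapsto2\alpha-t$. Their composition is the irrational rotation $t\mapsto t+2\alpha$, which takes every point into any given interval within a bounded number of steps. So $R_\alpha$ is minimal. The same bound applies to the dense set of points of $F_\alpha$ that come from orbits of $R_\alpha$ avoiding the four cuts. It extends to all of $F_\alpha$ because the set of points within $r$ moves of a closed subsegment is closed.
\end{proof}

\section{Well-Quasi-Order}\label{sec-wqo}

On a two-sheeted figure, a rook that does not retrace its steps almost never has a choice. Making a hole anywhere in the figure therefore traps it.

\begin{lemma}\label{lem-hole}
Let $J$ be a piece of a minimal two-sheeted figure $F$. Then $F\setminus J$ is a union of diagonals of distinct cells of a finite grid whose cell graph is a disjoint union of paths.
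\end{lemma}

\begin{proof}
Put $F'=F\setminus J$, and suppose that every point of $F$ is within $r$ moves of $J$. Let $S_0$ be the finite set of points of $F'$ that lie on a line through a vertex of $F'$, and let $S$ be the union of their orbits in $F'$.

We claim that $S$ is finite. Otherwise there is a point $q_{2r+1}$ for which a shortest sequence of moves in $F'$ from $S_0$ has the form $q_0,q_1,\dots,q_{2r+1}$. A line through no vertex of $F$ meets $F$ at most twice, because nearby parallel lines meet $F$ equally often. Hence for $1\le i\le2r$, the only points one move from $q_i$ in $F$ are $q_{i-1}$ and $q_{i+1}$. But then $q_{r+1}$ is not within $r$ moves of $J$, a contradiction.

Now draw both lines through each point of $S$. Every point of $F'$ on one of these lines belongs to $S$. Each component of $F'\setminus S$ is thus an open segment that joins two points of $S$ and crosses no grid line, so it is the diagonal of a cell. No cell holds both diagonals, since they would cross at a vertex. Each row and column has at most two nonempty cells. Finally, a cycle in the cell graph would give a finite orbit of $F$.
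\end{proof}

\begin{proposition}\label{prop-wqo}
Let $F$ be minimal and two-sheeted, and let $\D$ be a proper subclass of $\Sub(F)$. There are pieces $J_1,\dots,J_s$ such that every drawing on $F$ of a member of $\D$ lies in some $F\setminus J_i$. Consequently $\D$ is finitely based and has a rational generating function, and $\Sub(F)$ is wqo.
\end{proposition}

\begin{proof}
Take $\sigma\in\Sub(F)\setminus\D$, and let $\delta$ be as in Observation~\ref{obs-dense}. Choose the pieces so that any set meeting all of them is $\delta$-dense. This proves the first claim. By Lemma~\ref{lem-hole}, it follows that Theorem~\ref{thm-geom} applies to $\D$. If $\sigma_1,\sigma_2,\dots$ were an infinite antichain in $\Sub(F)$, then $\sigma_2,\sigma_3,\dots$ would be one in the proper subclass avoiding $\sigma_1$, contrary to that theorem.
\end{proof}

\section{Rigidity}\label{sec-rigidity}

In this section, figures need not be two-sheeted. The \emph{$r$-ball} of a point is the set of points within $r$ moves of it. Let $V_F(r)$ be the largest integer $v$ such that uncountably many points of $F$ have an $r$-ball of size at least $v$. An \emph{isomorphism} between two figures whose projections are intervals is a bijection $(x,y)\mapsto(a(x),b(y))$, where $a$ and $b$ are increasing homeomorphisms between the corresponding projections.

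\begin{lemma}\label{lem-limit}
Let $F$ and $F'$ be minimal figures whose projections are intervals, with $V_{F'}(r)\le V_F(r)$ for all $r$. For each $k$, let $P_k$ be a $1/k$-dense drawing on $F$, and let $f_k:P_k\to F'$ preserve the strict order in both coordinates. Then there is an isomorphism $f:F\to F'$ such that $\max_{p\in P_k}|f_k(p)-f(p)|\to0$ along a subsequence.
\end{lemma}

\begin{proof}
Write $f_k(x,y)=(a_k(x),b_k(y))$, and extend $a_k$ and $b_k$ to nondecreasing maps between the projections. By Helly's selection theorem, we may assume that they converge pointwise to nondecreasing maps $a$ and $b$. Set $f(x,y)=(a(x),b(y))$. Call $(x,y)\in F$ \emph{good} if $a$ is continuous at $x$ and $b$ is continuous at $y$. All but countably many points are good. If $p$ is good and $p_k\in P_k$ tends to $p$, then $f_k(p_k)\to f(p)$, so $f(p)\in F'$.

First we show that there is a finite set $T\subseteq F$, including the vertices, such that
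\begin{equation}\label{eq-increments}
	|a(x)-a(x')|=|b(y)-b(y')|
\end{equation}
whenever $(x,y)$ and $(x',y')$ are good points of the same component of $F\setminus T$. Take a grid that includes both lines through each vertex of $F'$, and partition the plane into its open cells, open sides, and grid points. If the grid is fine enough, then each part meets $F'$ within a single segment of slope $\pm1$. Both coordinates of $f$ are monotone along each edge of $F$, so $f$ passes from one part to another only finitely often. Adding the places where it does so to the vertices gives $T$.

Next we show that $a$ and $b$ are strictly increasing. Otherwise, by~\eqref{eq-increments}, $f$ is constant on the good points of some piece $J$. Let every point be within $r$ moves of $J$, and let $S$ be the finite set of points within $r$ moves of $T$. Any $p\in F\setminus S$ is joined to $J$ by moves that avoid $T$. Sliding these moves and applying~\eqref{eq-increments} at each point visited, we find that $f$ is constant near $p$ outside a countable set, and hence constant near $p$ by monotonicity. So $f(F\setminus S)$ is finite. For small $\eta>0$, the points of $F'$ at distance at most $\eta$ from this finite set form a figure $N$ made of diagonals of cells of a grid. Any $\sigma\in\Sub(F)$ can be drawn on good points of $F\setminus S$. Approximating this drawing in $P_k$ and applying $f_k$, for large $k$, draws $\sigma$ on $N$. Thus $\Sub(F)\subseteq\Sub(N)$, contrary to Proposition~\ref{prop-tw}.

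It follows that $f$ is injective, and it takes moves between good points to moves. We claim that every piece $J'$ of $F'$ contains the image of a good point. Let every point of $F'$ be within $r$ moves of $J'$. There are uncountably many $p\in F$ whose $r$-ball consists of at least $V_F(r)$ points, all of them good. The $r$-ball of $f(p)$ contains the images of these points and also a point of $J'$. If the claim failed, we would therefore have $V_{F'}(r)>V_F(r)$.

The ranges of $a$ and $b$ are thus dense in the projections of $F'$, so these increasing maps are homeomorphisms, and $f(F)=F'$. Pointwise convergence of monotone functions to a continuous function on a compact interval is uniform, which completes the proof.
\end{proof}

\begin{proposition}\label{prop-rigid}
Let $F$ be a minimal figure whose projections are intervals, and let $\epsilon>0$.
\begin{enumerate}
\item[(i)] There is a $\delta>0$ such that if a permutation has two drawings on $F$, one of them $\delta$-dense, then the two positions of each entry are less than $\epsilon$ apart.
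\item[(ii)] There is a $\sigma\in\Sub(F)$ such that the same conclusion holds for any two drawings on $F$ of any permutation containing $\sigma$.
\end{enumerate}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem-limit}, for (i) it suffices to show that every isomorphism $f:F\to F$ is the identity. If $f$ preserves a line, then it permutes the finitely many points of $F$ on that line and keeps their order, so it fixes them. It then preserves the other line through each of them. Since $f$ preserves the leftmost vertical line meeting $F$, it fixes an orbit pointwise, and that orbit is dense.

For (ii), let $\delta$ be as in (i), and apply (i) again with $\delta/2$ in place of $\epsilon$ to obtain $\delta'\le\delta/2$. Let $\sigma$ have a $\delta'$-dense drawing. Then every drawing of $\sigma$ is $\delta$-dense, and so is every drawing of a permutation containing $\sigma$.
\end{proof}

\begin{proposition}\label{prop-strict}
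If $J$ is a piece of a minimal figure $F$, then $\Sub(F\setminus J)\ne\Sub(F)$.
\end{proposition}

\begin{proof}
Closing up the empty horizontal and vertical strips of $F$ changes neither class and preserves minimality, so we may assume that the projections are intervals. By Proposition~\ref{prop-rigid}(i), every drawing of a permutation that has a sufficiently dense drawing must meet $J$.
\end{proof}

\section{Infinite Antichains}\label{sec-antichains}

We first prove the converse of Proposition~\ref{prop-wqo}.

\begin{proposition}\label{prop-not-wqo}
If $F$ is minimal but not two-sheeted, then $\Sub(F)$ is not wqo.
\end{proposition}

\begin{proof}
The edges of $F$ have equations $y=\pm x+c_i$. Let $H$ be the countable additive group generated by the constants $c_i$. Choose an orbit that contains no vertex and no point $(x,y)$ with $2x\in H$. Form a connected graph $G$ with a node for each line meeting this orbit, in which each point of the orbit links its two lines.

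Suppose that $G$ is a tree without leaves. Some piece consists of points that lie on lines meeting $F$ at least three times. By minimality, every node of $G$ is then within a bounded distance of a node of degree at least three, so balls in $G$ grow exponentially. However, the coordinates of any point within $r$ moves of $(x,y)$ have the form $\pm x+\sum n_ic_i$ for integers $|n_i|\le r+1$, so these balls grow polynomially. Hence $G$ has a leaf or a cycle.

In each case we find a piece $J$ such that $F\setminus J'$ is minimal for every piece $J'\subseteq J$. If $G$ has a leaf, then some point of the orbit is alone on one of its lines, and the same is true throughout a small piece $J$ around it. A shortest sequence of moves uses both lines at each of its interior points, so it has no interior point in $J$.

If $G$ has a cycle, then sliding the corresponding moves gives a return map of the form $x\mapsto\pm x+h$ with $h\in H$. This map has a fixed point with $2x\notin H$, so it is the identity. Each point of a small piece $J$ therefore lies on a cycle of fixed length whose other points are outside $J$. In a sequence of moves, each visit to $J'$ can be replaced by a detour around the rest of such a cycle.

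Now take strictly increasing pieces $J_1\subsetneq J_2\subsetneq\cdots$ in $J$. By Proposition~\ref{prop-strict}, the classes $\Sub(F\setminus J_k)$ form an infinite strictly descending chain, which is impossible within a wqo class.
\end{proof}

\begin{proposition}\label{prop-basis}
The classes $\Sub(F_\alpha)$ with $\alpha$ irrational are pairwise incomparable and infinitely based. The same holds for the classes $\Sub(R_\alpha)$.
\end{proposition}

\begin{proof}
Suppose that $\Sub(F_\beta)\subseteq\Sub(F_\alpha)$ for irrational $\alpha$ and $\beta$. In both figures, all but finitely many orbits are two-way infinite paths, so both have $V(r)=2r+1$. Lemma~\ref{lem-limit} gives an isomorphism $F_\beta\to F_\alpha$. It preserves moves, and it preserves the unique component that is a single decreasing segment. In $F_\alpha$, this segment corresponds to the parameters $0<t<\alpha$ in $\mathbb{R}/2\mathbb{Z}$. By the equidistribution of irrational rotations, each two-way infinite orbit without a vertex visits it with limiting frequency $\alpha/2$. Hence $\alpha=\beta$.

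Now suppose that the basis elements of $\Sub(F_\alpha)$ have length at most $n$. For a fixed permutation $\sigma$, the set of real $\beta\in(0,1/2)$ with $\sigma\in\Sub(F_\beta)$ is a finite union of projections of sets defined by rational linear inequalities. It is therefore a finite union of intervals with rational endpoints. So there is an irrational $\beta\ne\alpha$ such that $\Sub(F_\beta)$ and $\Sub(F_\alpha)$ agree up to length $n$. Then $\Sub(F_\beta)$ contains no basis element of $\Sub(F_\alpha)$, and so $\Sub(F_\beta)\subseteq\Sub(F_\alpha)$, a contradiction.

The proof for $R_\alpha$ is the same, with the lower left side as the distinguished segment.
\end{proof}

Even when $\Sub(F)$ is wqo, its subclasses are not wqo under inclusion.

\begin{proposition}\label{prop-subclasses}
If $F$ is minimal, then $\Sub(F)$ has infinitely many pairwise incomparable subclasses.
\end{proposition}

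\begin{proof}
As before, we may assume that the projections are intervals. Choose disjoint discs, with radii $\epsilon_k$, centred at points $z_k$ of an edge. Let $P_k$ be a drawing that contains $z_k$ and is dense enough for Proposition~\ref{prop-rigid}(i) to apply with $\epsilon_k$. Let $I_k$ be a piece around $z_k$, inside its disc, that meets no line through another point of $P_k$.

Suppose that $\Sub(P_j\cup I_j)\subseteq\Sub(P_k\cup I_k)$. Replace $z_j$ in $P_j$ by more than $|P_k|$ points of $I_j$, and redraw the result on $P_k\cup I_k$. One of the new points lands in $I_k$. Discarding the other new points leaves a redrawing of $P_j$ that sends $z_j$ into $I_k$, so $j=k$.
\end{proof}

\section{A Signed Count}\label{sec-signed}

In this section and the next, $F$ is plain, minimal, and two-sheeted.

A set is \emph{semilinear} if it is a finite Boolean combination of half-spaces. We use the Euler characteristic $\chi$ of such sets~\cite[Chapter~4]{vdD}. It is additive over finite disjoint unions, multiplicative over products, and invariant under semilinear bijections, and it takes the value $(-1)^d$ on a nonempty relatively open convex polytope of dimension $d$. Counting regions by means of $\chi$ is a standard idea from hyperplane arrangements~\cite{Zas}, and Gal~\cite{Gal} gave a product formula for the Euler characteristics of ordinary configuration spaces.

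For $\tau\in\Sub(F)$ of length $n$, let $\Delta(\tau)\subseteq(F^\circ)^n$ be the set of drawings of $\tau$ on $F^\circ$, with points listed from left to right. Define
\[
	e(\tau)=(-1)^n\chi(\Delta(\tau))
	\qquad\text{and}\qquad
	E_F(x)=\sum_{\tau\in\Sub(F)}e(\tau)x^{|\tau|}.
\]
We compute $E_F$ from the graph $\Gamma$ on $F^\circ$ in which distinct points are adjacent if they share a line. Let $\Pi_\ell$ be the set of paths with $\ell$ points in $\Gamma$. We regard it as a semilinear set by listing each path in the lexicographically smaller of its two orders, and we put $p(\ell)=-\chi(\Pi_\ell)$.

\begin{lemma}\label{lem-linear}
Every component of $\Gamma$ is a finite or infinite path, and every corner of $F$ is the only point of $F^\circ$ on one of its lines. There are integers $A$ and $B$ such that $p(\ell)=A\ell+B$ for all large $\ell$.
\end{lemma}

\begin{proof}
A \emph{germ} is a point of $F$ together with a direction in which $F$ leaves it. Call two distinct germs adjacent if they leave the same line on the same side. Since $F$ is two-sheeted, each germ has at most two neighbours. A finite component of the graph of germs would give a finite orbit, by displacing all of its germs through the same small distance. So every component of this graph is a one-way or two-way infinite path.

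Each point of $F^\circ$ has two germs, and at most two germs leave a line on either side. So a line meets $F^\circ$ at most twice. The two germs of a corner leave one of its lines on the same side, and any other point of $F^\circ$ on that line would also be a corner, which is excluded. A cycle in $\Gamma$ would therefore contain no corner, and the germs at its points would form finite components. This proves the first sentence.

Each corner is an end of its component in $\Gamma$, so the number of members of $\Pi_\ell$ that contain a corner is finite and eventually constant. Group the remaining members according to the edges they visit and the directions of their moves. Each group is parametrized by an open interval, and so contributes $1$ to $p(\ell)$. The ends of these intervals correspond bijectively to the paths of $\ell$ germs that include a germ at a vertex. There are finitely many germs at vertices. In a one-way or two-way infinite path, the number of subpaths with $\ell$ points that meet a given finite set is eventually an affine function of $\ell$. The result follows, and $A$ and $B$ are integers because $p$ takes integer values.
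\end{proof}

Let $c=c(x)=(1-\sqrt{1-4x})/(2x)$ be the generating function of the Catalan numbers. The next proof applies the Mayer expansion of statistical mechanics (see~\cite{SS}), with $\chi$ in place of a measure.

\begin{proposition}\label{prop-formula}
With $A$ and $B$ as in Lemma~\ref{lem-linear}, there is a rational function $\rho$ such that
\[
	E_F(x)=\rho(x)\,\frac{c(x)^{B-A}}{(1-4x)^{A/2}}.
\]
If $p(\ell)=A\ell+B$ for every $\ell\ge1$, then $\rho=1$.
\end{proposition}

\begin{proof}
For $(q_1,\dots,q_n)\in(F^\circ)^n$, put $u_{ij}=-1$ if $q_i$ and $q_j$ are equal or adjacent in $\Gamma$, and $u_{ij}=0$ otherwise. Then $\prod_{i<j}(1+u_{ij})$ is the indicator function of the set $X_n$ of drawings with $n$ points listed in any order. This set is a disjoint union of $n!$ copies of each $\Delta(\tau)$, so
\[
	E_F(x)=\sum_{n\ge0}\chi(X_n)\frac{(-x)^n}{n!}.
\]
Define $U_n=\sum_G\prod_{ij\in G}u_{ij}$, where $G$ ranges over the connected graphs on $\{1,\dots,n\}$, and write $\int U_n=\sum_k k\,\chi(U_n^{-1}(k))$. Expand $\prod(1+u_{ij})$ as a sum over all graphs and group the terms by connected components. Since $\chi$ is additive and multiplicative, the exponential formula gives
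\[
	\log E_F(x)=\sum_{n\ge1}\frac{(-x)^n}{n!}\int U_n.
\]
Now $U_n$ vanishes unless $\{q_1,\dots,q_n\}$ is connected in $\Gamma$, that is, unless it is a path. The tuples that cover a path with $\ell$ points form one copy of $\Pi_\ell$ for each surjection $\{1,\dots,n\}\to\{1,\dots,\ell\}$, and the value of $U_n$ depends only on this surjection. Therefore
\begin{equation}\label{eq-mayer}
	\log E_F(x)=-\sum_{\ell\ge1}p(\ell)\varphi_\ell(x),
\end{equation}
where each power series $\varphi_\ell$ is divisible by $x^\ell$ and does not depend on $F$.

To identify these series, repeat the calculation with a path on $m$ points in place of $\Gamma$, so that $\chi$ is cardinality. This yields
\begin{equation}\label{eq-path}
	\log Z_m(x)=\sum_{\ell=1}^m(m+1-\ell)\varphi_\ell(x),
\end{equation}
where $Z_m$ is the sum of $(-x)^{|I|}$ over the independent sets $I$ of the path. With $Z_0=Z_{-1}=1$, taking second differences shows that $\exp\varphi_\ell=Z_\ell Z_{\ell-2}/Z_{\ell-1}^2$, which is rational. The recurrence $Z_m=Z_{m-1}-xZ_{m-2}$ gives
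\begin{equation}\label{eq-Z}
	Z_m(x)=\frac{c^{-(m+2)}-(xc)^{m+2}}{\sqrt{1-4x}}.
\end{equation}
So modulo $x^{m+1}$, equation~\eqref{eq-path} reads
\[
	-(m+2)\log c-\tfrac12\log(1-4x)\equiv(m+1)\sum_{\ell\ge1}\varphi_\ell-\sum_{\ell\ge1}\ell\varphi_\ell.
\]
As this holds for every $m$, we conclude that
\[
	\sum_{\ell\ge1}\varphi_\ell=-\log c
	\qquad\text{and}\qquad
	\sum_{\ell\ge1}\ell\varphi_\ell=\log c+\tfrac12\log(1-4x).
\]
Substituting into~\eqref{eq-mayer} proves the formula, with $\rho$ equal to the finite product $\prod_\ell(\exp\varphi_\ell)^{A\ell+B-p(\ell)}$.
\end{proof}

The cuts that turn $R_\alpha$ into $F_\alpha$ were chosen to cancel the power of $c$.

\begin{proposition}\label{prop-values}
For irrational $\alpha$, we have
\[
	E_{R_\alpha}(x)=\frac12+\frac{x^2}{1-4x}+\frac{1-2x}{2\sqrt{1-4x}}
	\qquad\text{and}\qquad
	E_{F_\alpha}(x)=\frac1{1-4x}.
\]
\end{proposition}

\begin{proof}
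For $R_\alpha$, the components of $\Gamma$ are the orbits. Four of them are one-way infinite paths that begin at the corners, and the rest are two-way infinite. For $\ell\ge2$, a directed path with $\ell$ points is determined by its first point and by whether its first move is horizontal or vertical. These choices form two circles, each with $\chi=0$. A choice fails to give a path exactly when it starts among the first $\ell-1$ points of a one-way orbit and heads toward the end. Thus $2\chi(\Pi_\ell)=-4(\ell-1)$, and so $p(\ell)=2\ell-2$. This also holds for $\ell=1$. Proposition~\ref{prop-formula} gives $E_{R_\alpha}=c^{-4}/(1-4x)$, which simplifies as stated.

To pass to $F_\alpha^\circ$, we delete the parameters $0,2\alpha$ and $\alpha,-\alpha$. These are the first two points of two of the one-way orbits, so exactly four members of each $\Pi_\ell$ are lost. Hence $p(\ell)=2\ell+2$ for every $\ell\ge1$, and $A=B=2$.
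\end{proof}

\section{Enumeration}\label{sec-enum}

It remains to compare the signed count with the true one. We show that they agree outside a proper subclass, and that both are rational on that subclass.

\begin{lemma}\label{lem-convex}
There is a $\sigma\in\Sub(F)$ such that $e(\tau)=1$ for every $\tau\in\Sub(F)$ containing $\sigma$.
\end{lemma}

\begin{proof}
Choose $\epsilon>0$ so that distinct $x$-coordinates of vertices differ by more than $10\epsilon$, and likewise for $y$-coordinates. Because $F$ is a disjoint union of simple curves, points that are close in the plane are close along a curve. So by Proposition~\ref{prop-rigid}(ii), there is a $\sigma$ with the following property. For each $\tau\in\Sub(F)$ of length $n$ containing $\sigma$, there are open arcs $I_1,\dots,I_n$ of $F^\circ$, each of length at most $2\epsilon$, such that $\Delta(\tau)\subseteq I_1\times\cdots\times I_n$.

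Parametrize these arcs by length. Their product is an open box, and $\Delta(\tau)$ is the nonempty subset of this box defined by one strict comparison of $x$-coordinates and one of $y$-coordinates for each pair of entries. We show that each pair imposes only strict linear inequalities. Then $\Delta(\tau)$ is an open convex polytope of dimension $n$, as required.

This is clear for a pair $i,j$ unless one of their arcs contains a corner. By symmetry, suppose that $I_i$ contains a corner $z=(x_0,y_0)$ whose two edges both run to the right. No other part of $F$ enters the strip $x_0<x<x_0+10\epsilon$, and by Lemma~\ref{lem-linear} no other point of $F^\circ$ lies on the line $x=x_0$.

If $I_j$ does not lie within those two edges and $z$, then it is entirely to the left or entirely to the right of $I_i$, and the $x$-comparison holds throughout the box. If it does, let $s_i$ and $s_j$ be signed distances from $z$ along the curve. The $y$-comparison prescribes the sign of $s_i-s_j$, and the $x$-comparison prescribes that of $|s_i|-|s_j|$. Together they are equivalent to prescribing the signs of $s_i-s_j$ and $s_i+s_j$. Thus every nonlinear comparison is either redundant or can be replaced by a linear one.
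\end{proof}

The next proof adapts the selection of least griddings in~\cite{AABRV}. It uses two standard facts that also appear there. A language over a finite alphabet that is closed under deleting letters is regular, by Higman's lemma. And when some pairs of letters are allowed to commute, the lexicographically least words of the resulting equivalence classes form a regular language.

\begin{lemma}\label{lem-rational}
For every proper subclass $\D$ of $\Sub(F)$, the series $\sum_{\tau\in\D}(1-e(\tau))x^{|\tau|}$ is rational, with radius of convergence greater than $1/4$.
\end{lemma}

\begin{proof}
The \emph{placement} of a drawing on $F^\circ$ is its permutation, with each entry labelled by the edge or corner on which it lies. For a set $Y$ of corners, let $g_Y(\tau)$ count the placements of $\tau$ that use exactly the corners in $Y$. The drawings with one such placement form a relatively open convex polytope of dimension $|\tau|-|Y|$. Hence
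\[
	e(\tau)=\sum_Y(-1)^{|Y|}g_Y(\tau).
\]
The generating function of $\D$ is rational by Proposition~\ref{prop-wqo}, and $g_\emptyset(\tau)\ge1$. It thus suffices to prove both assertions for $\sum_{\tau\in\D}g_Y(\tau)x^{|\tau|}$ with $Y$ fixed.

Take $J_1,\dots,J_s$ from Proposition~\ref{prop-wqo}. Let $\Sigma_i$ be the set of nonempty cells in the grid that Lemma~\ref{lem-hole} provides for $F\setminus J_i$, and let $\Sigma$ be the disjoint union of these alphabets. The corners of $F$ are grid points in every one of these grids. A word in $\Sigma_i^*$ encodes a drawing as in Section~\ref{sec-figures}, and we add the points of $Y$ to it. The resulting permutation, with each entry labelled by its cell or corner, is a \emph{gridding}. Deleting an entry outside $Y$ from a gridding leaves a gridding. Each gridding determines a placement, and every placement that we wish to count arises in this way, since entries outside $Y$ can be perturbed off the grid lines.

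Fix an order on $\Sigma$, and compare the griddings of one placement lexicographically, reading entries from left to right. Consider the pairs $(u,v)$ of words of equal length such that $u$ encodes a gridding of a member of $\D$, and changing the label of the $k$th point from $u(k)$ to $v(k)$, for every $k$, gives a gridding of the same placement. These pairs form a language over $\Sigma\times\Sigma$ that is closed under deleting letters, and so is regular.

A finite automaton can decide whether the change of labels makes the gridding smaller. Indeed, among the indices $k$ with $u(k)\ne v(k)$ and with $u(k)$ in the leftmost possible column, the leftmost altered entry is given by the first or the last, according to the direction of that column. By projection and complementation, the words $u$ that encode the least gridding of a placement of a member of $\D$ form a regular language. Keeping only the least word of each commutation class leaves a regular language with exactly one word, of length $|\tau|-|Y|$, for each placement counted by $g_Y(\tau)$. This proves rationality.

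Finally, each cell graph is a disjoint union of paths. By the Cartier--Foata formula~\cite{CF}, the generating function for the commutation classes in $\Sigma_i^*$ is therefore a finite product of series $1/Z_m(x)$. These have nonnegative coefficients, and~\eqref{eq-Z} shows that $Z_m(x)>0$ for $0\le x<1/4$ and that $Z_m(1/4)=(m+2)/2^{m+1}$. By Pringsheim's theorem, their radii of convergence exceed $1/4$.
\end{proof}

Applying Lemma~\ref{lem-rational} to the subclass that avoids the permutation $\sigma$ of Lemma~\ref{lem-convex}, we obtain the following.

\begin{proposition}\label{prop-gf}
The generating function of $\Sub(F)$ differs from $E_F(x)$ by a rational series with radius of convergence greater than $1/4$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm-general}]
The claim about tree-width is Proposition~\ref{prop-tw}, and the criterion for wqo combines Propositions~\ref{prop-wqo} and~\ref{prop-not-wqo}. Strongly algebraic classes are always wqo~\cite{survey}. Conversely, suppose that $F$ is plain and two-sheeted. The proper subclasses of $\Sub(F)$ have rational generating functions by Proposition~\ref{prop-wqo}, and the generating function of $\Sub(F)$ lies in $\mathbb{Q}(x,\sqrt{1-4x})$ by Propositions~\ref{prop-formula} and~\ref{prop-gf}.
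\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-main}]
Let $\alpha\in(0,1/2)$ be irrational. By Propositions~\ref{prop-examples}, \ref{prop-values}, and~\ref{prop-gf}, the class $\Sub(F_\alpha)$ has a rational generating function, with coefficients $4^n+O(\gamma^n)$ for some $\gamma<4$. Its proper subclasses have rational generating functions by Proposition~\ref{prop-wqo}, and it has unbounded tree-width by Proposition~\ref{prop-tw}. By Proposition~\ref{prop-basis}, these classes are distinct and infinitely based.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-ellipse}]
The class of an ellipse of angle $\pi\alpha$ is $\Sub(R_\alpha)$. For rational $\alpha$, apply Theorem~\ref{thm-geom}. For irrational $\alpha$, apply Theorem~\ref{thm-general} and Propositions~\ref{prop-examples} and~\ref{prop-basis}. The estimate follows from Propositions~\ref{prop-values} and~\ref{prop-gf}, because for $n\ge2$ the coefficient of $x^n$ in $E_{R_\alpha}$ is $4^{n-2}+\binom{2n-2}{n-2}$.
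\end{proof}

\section{Concluding Remarks}\label{sec-concluding}

\noindent{\bf What strong rationality does not give.}
The classes $\Sub(F_\alpha)$ lack other expected properties as well. There are uncountably many of them, so all but countably many have an undecidable membership problem. By Proposition~\ref{prop-subclasses}, none of them is better-quasi-ordered, since the downsets of a better-quasi-order are wqo under inclusion. On the other hand, each of their proper subclasses is finitely based and has bounded tree-width. They are thus minimal among classes of unbounded tree-width, and also minimal among infinitely based classes.

\medskip\noindent{\bf Other figures.}
Theorem~\ref{thm-geom} covers figures that fit a grid, and the enumerative part of Theorem~\ref{thm-general} covers plain minimal figures. We have not treated figures that mix finite and infinite orbits, nor the enumeration of minimal figures that are not plain. In those cases our proof of Lemma~\ref{lem-convex} does not apply.

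\begin{question}
If $F$ is a finite union of line segments and $\Sub(F)$ is wqo, must $\Sub(F)$ be strongly algebraic?
\end{question}

\medskip\noindent{\bf A bijection.}
The series $E_{F_\alpha}(x)=1/(1-4x)$ does not depend on $\alpha$, and it counts the words over four letters. Our proof reaches it only through cancellation.

\begin{question}
Is there a natural bijection between the members of $\Sub(F_\alpha)$ of length $n$ and the words of length $n$ over four letters, once an exponentially small proportion of each is discarded?
\end{question}

\end{document}
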